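\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{A short proof of global regularity for the Navier--Stokes equation with almost two dimensional initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Miller's theorem that the Navier--Stokes equation on $\mathbb{R}^3$ has a global smooth solution when the horizontal initial vorticity is small in $\dot{H}^{-\frac12}$ compared with an exponential of the product of energy and enstrophy. All of the explicit constants are retained. The proof does not follow the horizontal vorticity in time. Instead, one application of the Cauchy--Schwarz inequality at time zero shows that the data satisfy one of two small data criteria, that of Leray or that of Lei and Lin, and we prove both criteria with the constants required. The argument also shows that the exponential can be replaced by a fourth root, and the horizontal vorticity by the vertical derivative of the velocity.
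\end{abstract}

\section{Introduction}

The velocity $u$ and pressure $p$ of an incompressible fluid of viscosity $\nu>0$ filling $\mathbb{R}^3$ obey the Navier--Stokes equation
\begin{equation} \label{NS}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,
\qquad \nabla\cdot u=0.
\end{equation}
We write $\omega=\nabla\times u$ for the vorticity, $\omega_h=(\omega_1,\omega_2,0)$ for its horizontal part, and $S=\frac12(\nabla u+\nabla u^{T})$ for the strain. The curl of \eqref{NS} is
\begin{equation} \label{Vorticity}
\partial_t\omega-\nu\Delta\omega+(u\cdot\nabla)\omega=S\omega.
\end{equation}

Since constants matter here, we fix our normalizations first. Vectors and matrices carry the Euclidean norm of their entries. We set $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\diff x$, and we take norms and convolutions in $\xi$ with respect to $\diff\mu=(2\pi)^{-3}\diff\xi$. Then $\|\hat f\|_{L^2}=\|f\|_{L^2}$ and $\widehat{fg}=\hat f*\hat g$. We use the norms
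\begin{equation}
\|f\|_{\dot H^s}^2=\int|\xi|^{2s}|\hat f|^2\diff\mu,
\qquad
\|f\|_{\X^s}=\int|\xi|^{s}|\hat f|\diff\mu,
\end{equation}
the first of which coincides with the norm in \cite{Miller}. The divergence free vector fields in $H^1(\mathbb{R}^3)$ form the space $H^1_{df}$.

\begin{definition}
The energy and the enstrophy of a solution are $K(t)=\frac12\|u(t)\|_{L^2}^2$ and $E(t)=\frac12\|\omega(t)\|_{L^2}^2=\frac12\|\nabla u(t)\|_{L^2}^2$. Their initial values are $K_0$ and $E_0$.
\end{definition}

We quote two results. One is the sharp Hausdorff--Young inequality, stated in \eqref{HY} below. The other is the classical local theory of Leray \cite{Leray} and Fujita and Kato \cite{FujitaKato}; see also \cite{RRS}.

\begin{theorem}[Local theory] \label{Local}
Each $u^0\in H^1_{df}$ generates a unique maximal mild solution $u\in C([0,T_{max});H^1_{df})$ of \eqref{NS}. It belongs to $L^2((0,T);H^2)$ for all $T<T_{max}$, and to $C^\infty((0,T_{max});H^m)$ for all $m$. If $T_{max}<+\infty$, then $E(t)\to+\infty$ as $t\to T_{max}$.
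\end{theorem}

Planar flows have $\omega_h=0$ and are globally regular. Global regularity for data that are close to planar, in various senses, was established by Iftimie \cite{Iftimie}, by Chemin and Gallagher \cite{CheminGallagher}, and by Liu and Zhang \cite{LiuZhang}, among others. Our subject is the following explicit criterion, the main theorem of Miller's paper \cite{Miller}.

\begin{theorem}[Miller] \label{Main}
Let $R_1=\frac{\sqrt3}{2\sqrt2}\pi$ and $R_2=\frac{32\pi^4}{3(1+\sqrt2)^4}$. If $u^0\in H^1_{df}$ satisfies
\begin{equation} \label{Hypothesis}
\left\|\omega_h^0\right\|_{\dot H^{-\frac12}}
\exp\left(\frac{K_0E_0-6912\pi^4\nu^4}{R_2\nu^4}\right)<R_1\nu,
\end{equation}
then $T_{max}=+\infty$, so \eqref{NS} has a unique global smooth solution with data $u^0$.
\end{theorem}

The proof in \cite{Miller} propagates the smallness of $\omega_h$ along the flow. We will see that this is unnecessary, because the anisotropy can be used once and for all at $t=0$. Doing so gives a stronger statement.

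\begin{theorem} \label{Polynomial}
Let $R_0=\frac{2^{22}\pi^2}{27}$. If $u^0\in H^1_{df}$ satisfies
\begin{equation} \label{Alternative}
K_0E_0<R_0\nu^4
\qquad\text{or}\qquad
4\left\|\partial_3u^0\right\|_{\dot H^{-\frac12}}^4K_0E_0<\nu^8,
\end{equation}
then $T_{max}=+\infty$.
\end{theorem}

The second condition forces $\|u^0\|_{\X^{-1}}<\nu$, which is the smallness condition of Lei and Lin \cite{LeiLin}. Theorem \ref{Main} follows because $R_0$ is more than twice $6912\pi^4$. When the first condition fails, \eqref{Hypothesis} therefore makes $\omega_h^0$ exponentially small in $K_0E_0$, and the second condition holds.

Section 2 contains the two small data results. In section 3, we prove an interpolation inequality and deduce Theorems \ref{Polynomial} and \ref{Main}. In section 4, which is not needed for the proofs, we compare the argument with earlier work.

\section{Small data results}

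Pairing \eqref{NS} with $u$ and \eqref{Vorticity} with $\omega$ gives, for $0<t<T_{max}$,
\begin{equation} \label{Balance}
K'=-2\nu E,
\qquad
E'=-\nu\|\nabla\omega\|_{L^2}^2+\int\omega\cdot S\omega\diff x.
\end{equation}
To estimate the last integral we need a Gagliardo--Nirenberg inequality with a good constant. Following Nasibov \cite{Nasibov} (see also \cite{MorosiPizzocchero}), we derive it from Beckner's sharp Hausdorff--Young inequality \cite{Beckner}. On $\mathbb{R}^3$, this states that $\|f\|_{L^q}\leq(p^{1/p}/q^{1/q})^{3/2}\|\hat f\|_{L^p}$ for $1<p\leq2$ and $\frac1p+\frac1q=1$. In particular,
\begin{equation} \label{HY}
\|f\|_{L^3}\leq\frac{\sqrt3}{2}\|\hat f\|_{L^{\frac32}}.
\end{equation}

\begin{lemma} \label{GN}
For all scalar functions $f\in H^1(\mathbb{R}^3)$,
\begin{equation}
\|f\|_{L^3}^3\leq\frac{3\sqrt3}{16\sqrt\pi}
\|f\|_{L^2}^{\frac32}\|\nabla f\|_{L^2}^{\frac32}.
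\end{equation}
\end{lemma}

\begin{proof}
Assume $f\neq0$, and let $W=\lambda^2+|\xi|^2$ with $\lambda=\|\nabla f\|_{L^2}/\|f\|_{L^2}$. By H\"older's inequality and $\int_0^\infty r^2(1+r^2)^{-3}\diff r=\frac{\pi}{16}$,
\begin{equation*}
\|\hat f\|_{L^{\frac32}}^3
\leq\left(\int\frac{\diff\mu}{W^3}\right)^{\frac12}
\left(\int W|\hat f|^2\diff\mu\right)^{\frac32}
=\frac{\left(2\|\nabla f\|_{L^2}^2\right)^{\frac32}}{(32\pi\lambda^3)^{\frac12}}
=\frac{\|f\|_{L^2}^{\frac32}\|\nabla f\|_{L^2}^{\frac32}}{2\sqrt\pi}.
\end{equation*}
Now apply \eqref{HY}.
\end{proof}

The first criterion goes back to Leray \cite{Leray}. As in \cite{MillerStrain,Miller}, we express vortex stretching through the determinant of the strain, an idea found in the work of Betchov \cite{Betchov} and of Neustupa and Penel \cite{NeustupaPenel}.

\begin{proposition} \label{SmallEnergy}
If $u^0\in H^1_{df}$ and $K_0E_0<R_0\nu^4$, then $T_{max}=+\infty$.
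\end{proposition}

\begin{proof}
Expanding the determinant in an eigenbasis of $S$ gives $\det\nabla u=\det S+\frac14\omega\cdot S\omega$. The left side equals $\nabla\cdot(u_1\nabla u_2\times\nabla u_3)$, so its integral vanishes. Since $S$ is symmetric and trace free, its characteristic polynomial $z^3-\frac12|S|^2z-\det S$ has real roots. The discriminant is thus nonnegative, which means $54(\det S)^2\leq|S|^6$. Hence
\begin{equation}
\int\omega\cdot S\omega\diff x=-4\int\det S\diff x
\leq\frac{4}{3\sqrt6}\|S\|_{L^3}^3.
\end{equation}
From $\xi\cdot\hat u=0$ we get $|\hat S|^2=\frac12|\hat\omega|^2$, so $\|S\|_{L^2}^2=E$ and $D:=\|\nabla S\|_{L^2}^2=\frac12\|\nabla\omega\|_{L^2}^2$. Apply Lemma \ref{GN} to $f=|S|$, for which $|\nabla f|\leq|\nabla S|$. Using $\max_{D\geq0}(bD^{\frac34}-aD)=\frac{27b^4}{256a^3}$, we obtain from \eqref{Balance}
\begin{equation}
E'\leq-2\nu D+\frac{(ED)^{\frac34}}{\sqrt{32\pi}}
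\leq\frac{27E^3}{2^{21}\pi^2\nu^3}
=-\frac{E^2K'}{R_0\nu^4}.
\end{equation}
Suppose $T_{max}<+\infty$. Then $E$ never vanishes, because the zero solution is global, and $E(t)\to+\infty$ as $t\to T_{max}$. Dividing by $E^2$ and integrating over $(0,T_{max})$ gives $\frac1{E_0}\leq\frac{K_0}{R_0\nu^4}$, contrary to the hypothesis.
\end{proof}

The second criterion and its proof are due to Lei and Lin \cite{LeiLin}. For $H^1$ data only their a priori estimate is needed.

\begin{proposition} \label{SmallFourier}
If $u^0\in H^1_{df}$ and $\|u^0\|_{\X^{-1}}<\nu$, then $T_{max}=+\infty$.
\end{proposition}

\begin{proof}
Let $X_s(t)=\|u(t)\|_{\X^s}$. The Cauchy--Schwarz inequality gives $X_0^2\leq X_{-1}X_1$, as well as the embeddings $H^1\subset\X^{-1}$ and $H^2\subset\X^0$. In particular, $X_{-1}$ is continuous and $X_0^2$ is locally integrable on $[0,T_{max})$.

Write the nonlinear term in \eqref{NS} as $\nabla\cdot(u\otimes u)$, take the Fourier transform, and remove the pressure by projecting orthogonally onto $\xi^\perp$. This gives, almost everywhere,
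\begin{equation}
\partial_t|\hat u|+\nu|\xi|^2|\hat u|\leq|\xi|\left(|\hat u|*|\hat u|\right).
\end{equation}
Divide by $|\xi|$ and integrate in frequency and time. The right side becomes $\int_0^tX_0^2\diff\tau$, so all terms are finite, and
\begin{equation}
X_{-1}(t)+\int_0^t(\nu-X_{-1})X_1\diff\tau\leq X_{-1}(0)<\nu.
\end{equation}
There can therefore be no first time at which $X_{-1}=\nu$. So the integrand is nonnegative, $X_{-1}(t)\leq X_{-1}(0)$, and
\begin{equation}
\int_0^{T_{max}}X_1\diff\tau\leq\frac{X_{-1}(0)}{\nu-X_{-1}(0)}.
\end{equation}
Since $\|S\|_{L^\infty}\leq X_1$, \eqref{Balance} gives $E'\leq2X_1E$. By Gr\"onwall's inequality $E$ is bounded, and so $T_{max}=+\infty$.
\end{proof}

\section{A polynomial correction}

The rest of the proof concerns the initial data alone. Its one ingredient is the following inequality, which we prove with a weight depending on parameters, as in Hardy's proof of Carlson's inequality \cite{Hardy}.

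\begin{lemma} \label{Interpolation}
For all $u\in H^1(\mathbb{R}^3;\mathbb{R}^3)$,
\begin{equation}
\|u\|_{\X^{-1}}^2\leq
\|\partial_3u\|_{\dot H^{-\frac12}}
\|u\|_{L^2}^{\frac12}\|\nabla u\|_{L^2}^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $u\neq0$, so that the three norms on the right are positive and finite. Let
\begin{equation*}
W=(\lambda+|\xi|)^2+M^2\frac{\xi_3^2}{|\xi|},
\qquad
\lambda=\frac{\|\nabla u\|_{L^2}}{\|u\|_{L^2}},
\qquad
M=\frac{2\|\nabla u\|_{L^2}}{\|\partial_3u\|_{\dot H^{-\frac12}}}.
\end{equation*}
Since $(\lambda+|\xi|)^2\leq2\lambda^2+2|\xi|^2$, we have $\int W|\hat u|^2\diff\mu\leq8\|\nabla u\|_{L^2}^2$. Next use the spherical coordinates $r=|\xi|$, $s=\xi_3/|\xi|$, and enlarge the range of $s$ to $\mathbb{R}$:
\begin{align*}
\int\frac{\diff\mu}{|\xi|^2W}
&=\frac1{4\pi^2}\int_0^\infty\int_{-1}^1
\frac{\diff s\diff r}{(\lambda+r)^2+M^2rs^2}\\
&\leq\frac1{4\pi M}\int_0^\infty\frac{\diff r}{\sqrt r\,(\lambda+r)}
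=\frac1{4M\sqrt\lambda}.
\end{align*}
By the Cauchy--Schwarz inequality, $\|u\|_{\X^{-1}}^2\leq2\|\nabla u\|_{L^2}^2/(M\sqrt\lambda)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Polynomial}]
Under the first condition in \eqref{Alternative}, apply Proposition \ref{SmallEnergy}. Under the second, Lemma \ref{Interpolation} gives
\begin{equation} \label{Eighth}
\left\|u^0\right\|_{\X^{-1}}^8\leq
4\left\|\partial_3u^0\right\|_{\dot H^{-\frac12}}^4K_0E_0<\nu^8,
\end{equation}
and Proposition \ref{SmallFourier} applies.
\end{proof}

We can now prove Theorem \ref{Main}, which we restate in the form in which it is obtained.

\begin{theorem*}
Every $u^0\in H^1_{df}$ that satisfies \eqref{Hypothesis} also satisfies \eqref{Alternative}, and hence has $T_{max}=+\infty$.
\end{theorem*}

\begin{proof}
We have $\partial_3u^0-\nabla u^0_3=(\omega^0_2,-\omega^0_1,0)$. The two terms on the left are orthogonal at each frequency, because $\xi\cdot\hat u^0=0$. Therefore
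\begin{equation} \label{Vertical}
\left\|\partial_3u^0\right\|_{\dot H^{-\frac12}}\leq
\left\|\omega^0_h\right\|_{\dot H^{-\frac12}}.
\end{equation}
Let $y=K_0E_0/\nu^4$. We may assume that $y\geq R_0$. From $\pi^2<10$ and $3(1+\sqrt2)^4=51+36\sqrt2>100$ we get
\begin{equation*}
R_1<2,\qquad R_2<32,\qquad y\geq R_0>150000\pi^2>2\cdot6912\pi^4.
\end{equation*}
Thus \eqref{Hypothesis} implies $\|\omega_h^0\|_{\dot H^{-\frac12}}<2\nu e^{-y/64}$. Using \eqref{Vertical} and $e^z\geq\frac12z^2$ for $z\geq0$, we conclude that
\begin{equation*}
4\left\|\partial_3u^0\right\|_{\dot H^{-\frac12}}^4K_0E_0
<64\,y\,e^{-y/16}\,\nu^8\leq\frac{2^{15}}{y}\,\nu^8<\nu^8.
\qedhere
\end{equation*}
\end{proof}

\section{Relationship to previous results}

The proof of Theorem \ref{Main} in \cite{Miller}, which is the only earlier proof we know of, has four parts:
\begin{enumerate}
\item global regularity when $K_0E_0<6912\pi^4\nu^4$;
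\item a trilinear estimate for the columns of the strain, showing that the enstrophy decreases while $\|\omega_h\|_{\dot H^{-\frac12}}<R_1\nu$;
\item an evolution equation for $\omega_h$, with estimates in $\dot H^{-\frac12}$ for its transport and stretching terms;
\item a continuity argument that couples the first three parts with the energy equality.
\end{enumerate}
The sharp Sobolev constants of Lieb and of Talenti are tracked through these steps to produce $R_1$ and $R_2$.

We keep only the first part. Some version of it is unavoidable: since $\|\omega_h^0\|_{\dot H^{-\frac12}}^4\leq4K_0E_0$, condition \eqref{Hypothesis} holds for all data with $K_0E_0\leq(6912\pi^4-100)\nu^4$. Proposition \ref{SmallEnergy} follows Miller's argument for this part, with Beckner's inequality in place of Lieb's, and the differential inequality is integrated as in \cite{AyalaProtas,Miller}. The exchange of inequalities raises the threshold by a factor of about $2.28$. With that margin the precise values of $R_1$ and $R_2$ no longer matter, and the other three parts give way to Lemma \ref{Interpolation} and the isotropic estimate of Proposition \ref{SmallFourier}. No anisotropic quantity is followed in time, and no product is estimated in a fractional Sobolev space.

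The principle that anisotropic data may be small in a well chosen critical space is not new. Chemin, Gallagher and Mullaert \cite{CGM} use it for data with anisotropic Fourier support. The theory of the equation with horizontal viscosity \cite{CDGG,Paicu} gives global regularity when $\|u^0\|_{L^2}\|\partial_3u^0\|_{L^2}<c\nu^2$, with an unspecified constant $c$. Closest to Lemma \ref{Interpolation} is section 4 of \cite{Miller}, where frequency space is split along a cone to show that the data satisfying \eqref{Hypothesis} are bounded in $\dot B^{-1+\frac3p}_{p,\infty}$ for $p>2$. What we add is an explicit inequality of this kind for $\X^{-1}$, where the smallness threshold is also explicit, and the observation that it proves the regularity theorem itself.

\begin{remark}
By \eqref{Vertical} and the first inequality in \eqref{Eighth}, the data satisfying \eqref{Hypothesis} form a bounded subset of $\X^{-1}$, and their norms in this space tend to zero as $K_0E_0\to+\infty$. Since $\sqrt t\,\|e^{t\Delta}u\|_{L^\infty}\leq\|u\|_{\X^{-1}}$, this also recovers the boundedness in $\dot B^{-1}_{\infty,\infty}$ proved in \cite{Miller}.
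\end{remark}

\begin{remark}
Like Theorem \ref{Main}, our argument is set in the whole space. Lemma \ref{Interpolation} fails on the torus, where a nonzero field can be independent of $x_3$, so we make no claim about the periodic variant stated in section 5 of \cite{Miller}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AyalaProtas}
D.~Ayala and B.~Protas, \emph{Extreme vortex states and the growth of enstrophy in three-dimensional incompressible flows}, J. Fluid Mech. \textbf{818} (2017), 772--806.

\bibitem{Beckner}
W.~Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. (2) \textbf{102} (1975), 159--182.

\bibitem{Betchov}
R.~Betchov, \emph{An inequality concerning the production of vorticity in isotropic turbulence}, J. Fluid Mech. \textbf{1} (1956), 497--504.

\bibitem{CDGG}
J.-Y.~Chemin, B.~Desjardins, I.~Gallagher and E.~Grenier, \emph{Fluids with anisotropic viscosity}, M2AN Math. Model. Numer. Anal. \textbf{34} (2000), 315--335.

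\bibitem{CheminGallagher}
J.-Y.~Chemin and I.~Gallagher, \emph{Large, global solutions to the Navier--Stokes equations, slowly varying in one direction}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2859--2873.

\bibitem{CGM}
J.-Y.~Chemin, I.~Gallagher and C.~Mullaert, \emph{The role of spectral anisotropy in the resolution of the three-dimensional Navier--Stokes equations}, arXiv:1205.6992.

\bibitem{FujitaKato}
H.~Fujita and T.~Kato, \emph{On the Navier--Stokes initial value problem. I}, Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.

\bibitem{Hardy}
G.~H.~Hardy, \emph{A note on two inequalities}, J. London Math. Soc. \textbf{11} (1936), 167--170.

\bibitem{Iftimie}
D.~Iftimie, \emph{The 3D Navier--Stokes equations seen as a perturbation of the 2D Navier--Stokes equations}, Bull. Soc. Math. France \textbf{127} (1999), 473--517.

\bibitem{LeiLin}
Z.~Lei and F.-H.~Lin, \emph{Global mild solutions of Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 1297--1304; arXiv:1203.2699.

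\bibitem{Leray}
J.~Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

\bibitem{LiuZhang}
Y.~Liu and P.~Zhang, \emph{Global solutions of 3-D Navier--Stokes system with small unidirectional derivative}, arXiv:1812.00305.

\bibitem{MillerStrain}
E.~Miller, \emph{A regularity criterion for the Navier--Stokes equation involving only the middle eigenvalue of the strain tensor}, arXiv:1710.05569.

\bibitem{Miller}
E.~Miller, \emph{Global regularity for solutions of the three dimensional Navier--Stokes equation with almost two dimensional initial data}, arXiv:1909.09125.

\bibitem{MorosiPizzocchero}
C.~Morosi and L.~Pizzocchero, \emph{On the constants for some fractional Gagliardo--Nirenberg and Sobolev inequalities}, arXiv:1611.00734.

\bibitem{Nasibov}
Sh.~M.~Nasibov, \emph{On optimal constants in some Sobolev inequalities and their application to a nonlinear Schr\"odinger equation}, Soviet Math. Dokl. \textbf{40} (1990), 110--115.

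\bibitem{NeustupaPenel}
J.~Neustupa and P.~Penel, \emph{Anisotropic and geometric criteria for interior regularity of weak solutions to the 3D Navier--Stokes equations}, in Mathematical Fluid Mechanics, Birkh\"auser, Basel, 2001, 237--265.

\bibitem{Paicu}
M.~Paicu, \emph{\'Equation anisotrope de Navier--Stokes dans des espaces critiques}, Rev. Mat. Iberoamericana \textbf{21} (2005), 179--235.

\bibitem{RRS}
J.~C.~Robinson, J.~L.~Rodrigo and W.~Sadowski, \emph{The Three-Dimensional Navier--Stokes Equations: Classical Theory}, Cambridge University Press, 2016.

\end{thebibliography}
\end{document}
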